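\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[ruled, vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\SETH}{\mathrm{SETH}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}

\title{Elementary Proofs for Succinct Stable Matching\\ in Logarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study stable matching when preferences are described by $d=c\log n$
  boolean attributes and weights. K\"unnemann, Moeller, Paturi and Schneider
  proved that stability can be verified in randomized time
  $\tilde O(n^{2-1/O(c\log^2 c)})$, and that under the Strong Exponential
  Time Hypothesis no exponent below $2$ works for all $c$, either for
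  verifying or for finding a stable matching. We give simpler proofs of both
  bounds. The earlier algorithm rests on two theorems about probabilistic
  polynomials and on fast rectangular matrix multiplication. Ours uses
  sorting and one Lagrange interpolation, is analyzed from first principles,
  and counts the blocking pairs exactly. The lower bounds follow from a
  single market, defined by a $3\times 3$ table.
\end{abstract}

\section{Introduction}

A matching between two sides of a market is stable if no two participants
would both gain by leaving their partners for each other. With $n$
participants on each side, the algorithm of Gale and Shapley \cite{GS} finds
such a matching in time $O(n^2)$, which is also the time needed to read the
preference lists. When the lists have a short description, one can hope to do
better.

In the \emph{$d$-attribute} model of Bhatnagar, Greenberg and Randall
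\cite{BGR}, every participant has $d$ attributes and scores the other side by
a personal weighted sum of theirs. K\"unnemann, Moeller, Paturi and Schneider
\cite{KMPS} located the number of boolean attributes at which this
description stops helping. Stability can be verified in strongly subquadratic
time when $d=O(\log n)$. Under the Strong Exponential Time Hypothesis
($\SETH$), neither verifying nor finding a stable matching is possible in
such time when $d=\omega(\log n)$. Their paper contains several independent
results. We take this threshold (their Theorem~6, with the lower bounds in
their Theorems 7--9) as the main one, and prove it with the same parameters.

Most of the difficulty is in the algorithm. The proof in \cite{KMPS} follows
Alman and Williams \cite{AW} and imports three theorems: the recursive
probabilistic polynomial for threshold functions \cite{AW}, the
Razborov--Smolensky polynomial for disjunctions \cite{Raz,Smo}, and batch
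evaluation of polynomials by Coppersmith's rectangular matrix multiplication
\cite{Cop,Wil14}. It divides the participants into groups, evaluates a
composed polynomial on every pair of groups, and removes the errors by
majority votes.

We use none of these tools. Matrix multiplication is needed there because the
polynomial errs in unknown places, so that its values must be computed
separately for many small groups. The \emph{sum} of a low-degree polynomial
over all $n^2$ pairs is much easier to compute. We construct a polynomial
that errs on a pair only if the two participants' vectors are unusually
correlated after a random change of signs. Such pairs can be listed by
sorting. We therefore compute one sum and correct it on the listed pairs.
The analysis needs only the inequalities of Markov and Jensen and a union
bound.

The ingredients have precedents. Taking nested random samples of the
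coordinates and interpolating on a short window at each scale is the idea of
Alman and Williams \cite{AW}, the work closest to ours. We replace their
recursion and case analysis by a linear identity, which is the gambler's
doubling strategy. The listing step is the bit sampling of Indyk and Motwani
\cite{IM}, and its analysis resembles the proof of the Chernoff bound by
Impagliazzo and Kabanets \cite{IK}. That probabilistic polynomials split a
matrix into a low-rank part and a sparse part is the theme of \cite{AW17}.
Locating a sparse correction by hashing has been used to approximate
attention matrices \cite{Scatter}. Our contribution is to combine these ideas
so that the correction is exact and cheap on worst-case inputs.

Alman, Chan and Williams \cite{ACW} improved the running time of \cite{AW}
for nearest neighbors, which involve one threshold where a blocking pair
involves two. Bj\"orklund and Kaski \cite{BK} adapted \cite{AW} to count the
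pairs with a given inner product. Both of these algorithms keep the matrix
multiplication. It has been avoided for coordinatewise conditions such as
orthogonality \cite{Chan,GGKS}, but we know of no earlier proof of the
present bound that avoids it.

Finally, the lower bounds in \cite{KMPS} pass from orthogonal vectors to
maximum inner product and then build a separate market for each problem. We
go directly from orthogonal vectors to one market that serves for all three.
A refutation of the Exponential Time Hypothesis, which would also refute
$\SETH$, has recently been announced (see the account in \cite{ALPPW}). Our
reduction is unconditional, so in either case it shows that these problems
are at least as hard as orthogonal vectors.

\section{Summary of Results}

Section \ref{sec:verify} gives a randomized algorithm that counts the
blocking pairs of a matching, and hence verifies stability, in time
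$\tilde O(n^{2-1/O(c\log^2 c)})$ for $d=c\log n$ boolean attributes and
weights. This implies Theorem~6 of \cite{KMPS}.

Section \ref{sec:hard} reduces orthogonal vectors in dimension $d$ to finding
a stable matching, verifying one, and checking a stable pair, with $3d+21$
boolean attributes. This implies Theorems 7, 8 and 9 of \cite{KMPS}. As in
that paper, the link to $\SETH$ uses the Sparsification Lemma.

Section \ref{sec:other} transfers both bounds to boolean geometric
preferences. We do not revisit the results of \cite{KMPS} on few participant
types, real attributes, lists, single-peaked preferences, strategic behavior
or nondeterminism.

\section{Preliminaries}

A market in the \emph{boolean $d$-attribute model} has $n$ men and $n$ women.
Each participant $p$ has attributes $A(p)\in\{0,1\}^d$ and weights
$\alpha(p)\in\{0,1\}^d$, and gives a participant $p'$ on the other side the
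value $\val_p(p')=\langle\alpha(p),A(p')\rangle$. A man $m$ and a woman $w$
\emph{block} a perfect matching $\mu$ if
\[
  \val_m(w)>\val_m(\mu(m)) \quad\text{and}\quad \val_w(m)>\val_w(\mu(w)).
\]
The matching is \emph{stable} if no pair blocks it. A stable matching always
exists \cite{GS}.

We write $\log$ for the base $2$ logarithm. In $d=c\log n$, the parameter $c$
may depend on $n$, and we pad with zeros so that $c\ge2$. The notation
$\tilde O$ hides factors polynomial in $\log n$ and $d$. These are
polylogarithmic in $n$ whenever the bound improves on checking all pairs,
since that requires $d=O(\log^2 n)$, both here and in \cite{KMPS}.

We write $\circ$ for concatenation and $\odot$ for the coordinatewise
product. We use a standard encoding of bits by signs. For a bit $a$ let
$\hat a=2a-1$, $\varphi(a)=(\hat a,1,\hat a)$ and $\psi(a)=(1,\hat a,\hat a)$.
Then $\langle\varphi(a),\psi(b)\rangle=(1+\hat a)(1+\hat b)-1=4ab-1$.
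Applying these maps to each coordinate of $a,b\in\{0,1\}^d$ gives vectors in
$\{\pm1\}^{3d}$ with
\begin{equation}\label{eq:encode}
  \langle\varphi(a),\psi(b)\rangle=4\langle a,b\rangle-d.
\end{equation}

\section{Verification}
\label{sec:verify}

Fix a market and a perfect matching $\mu$. For a participant $p$ let
$\theta(p)=-\varphi(\alpha(p))\odot\psi(A(\mu(p)))$. Give the men and women
the following sign vectors of length $D=12d$:
\begin{align*}
  x(m)&=\varphi(\alpha(m))\circ\theta(m)\circ\psi(A(m))\circ 1^{3d},\\
  y(w)&=\psi(A(w))\circ 1^{3d}\circ\varphi(\alpha(w))\circ\theta(w).
\end{align*}
For a pair $(m,w)$ write $z_i=x_i(m)y_i(w)$. Let $I_1$ and $I_2$ be the first
and the last $6d$ coordinates. By \eqref{eq:encode},
\[
  \sum_{i\in I_1}z_i=4\bigl(\val_m(w)-\val_m(\mu(m))\bigr),\qquad
  \sum_{i\in I_2}z_i=4\bigl(\val_w(m)-\val_w(\mu(w))\bigr).
\]
So we must count the pairs for which both sums are positive. Let $t\ge1$ be an
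integer, chosen later. We aim to save a factor $2^t$ over checking all pairs.

\subsection{Splitting into Randomly Signed Sums}
\label{sec:split}

We first express the two sums through sums that are usually small. Start with
$S=I_1$. In a \emph{round}, draw fresh independent uniform signs $\sigma_i$
for $i\in S$, and let $S'=\{i\in S:\sigma_i=-1\}$. For every $z$,
\begin{equation}\label{eq:double}
  \sum_{i\in S}z_i=\sum_{i\in S}\sigma_iz_i+2\sum_{i\in S'}z_i.
\end{equation}
Replace $S$ by $S'$ and repeat until $S$ is empty. Then do the same starting
with $S=I_2$. The same signs are used for all pairs $(m,w)$.

For a round $r$, let $S_r$ be its set and $h_r=\sum_{i\in S_r}\sigma_iz_i$
its signed sum. We call the vector $h(m,w)=(h_r)_r$ the \emph{profile} of the
pair. By \eqref{eq:double}, each of the two original sums equals the sum of
its rounds' values $h_r$ with weights $1,2,4,\dots$. Let $F(h)$ be $1$ if
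both of these weighted sums are positive, and $0$ otherwise. The number of
blocking pairs is then $\sum_{m,w}F(h(m,w))$.

Put
\[
  k_r=\Bigl\lceil\sqrt{t|S_r|}\Bigr\rceil,\qquad K=\sum_r k_r,
\]
and call a pair an \emph{outlier} if $|h_r|>3k_r$ for some round $r$.

\begin{lemma}\label{lem:size}
  $\Ex[K]\le 40\sqrt{td}$.
\end{lemma}
\begin{proof}
  After $j$ rounds starting from $I_1$ or $I_2$, the remaining set $S$ has
  expected size $6d/2^j$. We have
  $\lceil\sqrt{t|S|}\rceil\le2\sqrt{t|S|}$, also when $S$ is empty. By
  concavity of the square root,
  $\Ex[K]\le 2\sum_{j\ge0}2\sqrt{6td/2^j}\le40\sqrt{td}$.
\end{proof}

\subsection{Listing the Outliers}
\label{sec:list}

Only a round with $|S_r|>3k_r$ can create outliers. Such a round has $k_r>t$,
because $k_r^2\ge t|S_r|$. For each such round we perform
$2^{k_r-t}\lceil3\ln n\rceil$ independent trials. A \emph{trial} picks a
uniformly random set $T\subseteq S_r$ of size $k_r$ and lists the pairs whose
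terms $\sigma_iz_i$, $i\in T$, are all equal. These are the pairs with
\[
  (\sigma_ix_i(m))_{i\in T}=\pm(y_i(w))_{i\in T}.
\]
By sorting these vectors, a trial takes time $\tilde O(n)$ plus $\tilde O(1)$
for each pair listed.

\begin{lemma}\label{lem:list}
  The expected number of pairs listed, counting repetitions, is at most
  \[
    L=80\sqrt{td}\,\lceil3\ln n\rceil\cdot n^2/2^t.
  \]
  With probability at least $1-1/n$, every outlier is listed.
\end{lemma}
\begin{proof}
  Condition on the rounds before $r$, which determine $S_r$ and $k_r$. The
  signs of round $r$ are uniform and independent of $T$, so a trial lists any
  fixed pair with probability exactly $2^{1-k_r}$. The round therefore lists
  at most $2^{1-t}\lceil3\ln n\rceil n^2$ pairs in expectation. There are at
  most $K$ rounds, so Lemma \ref{lem:size} gives the first claim.

  For the second claim, fix all the signs. Consider a pair with $|h_r|>3k_r$,
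  and write $s=|S_r|$ and $k=k_r$. More than $(s+3k)/2$ of the $s$ terms
  $\sigma_iz_i$ have the same sign. Draw the elements of $T$ one at a time.
  Whatever the earlier draws were, the next one hits such a term with
  probability at least
  \[
    \frac{(s+3k)/2-k}{s}=\frac{1+k/s}{2}\ge2^{k/s-1},
  \]
  since $1+\xi\ge2^\xi$ for $0\le\xi\le1$. So a trial lists the pair with
  probability at least $2^{k^2/s-k}\ge2^{t-k}$. All trials of round $r$ miss
  it with probability at most $e^{-3\ln n}=n^{-3}$. A union bound over the
  $n^2$ pairs finishes the proof.
\end{proof}

\subsection{Summing over All Pairs}

The profile of a pair that is not an outlier lies in the box
$B=\prod_r\{-3k_r,\dots,3k_r\}$. On this box $F$ agrees with its Lagrange
interpolant
\begin{equation}\label{eq:lagrange}
  P(h)=\sum_{a\in B}F(a)\prod_r\
  \prod_{\substack{-3k_r\le b\le 3k_r\\ b\ne a_r}}\frac{h_r-b}{a_r-b},
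\end{equation}
which has degree at most $6K$. Hence, for any set $\mathcal L$ of pairs that
contains all outliers, the number of blocking pairs is
\begin{equation}\label{eq:count}
  \sum_{m,w}P(h(m,w))+\sum_{(m,w)\in\mathcal L}(F-P)(h(m,w)).
\end{equation}

\begin{lemma}\label{lem:sum}
  Suppose $6K\le q\le D$, and let $N=(eD/q)^q$. Then \eqref{eq:count} can be
  computed exactly in time $\tilde O(N^2+nN+|\mathcal L|)$.
\end{lemma}
\begin{proof}
  Formula \eqref{eq:lagrange} has $|B|\le2^{6K}\le N$ summands, each a
  product of $6K$ affine functions of $z_1,\dots,z_D$. The number of
  multilinear monomials of degree at most $q$ in these variables is
  $\sum_{j\le q}\binom Dj\le(D/q)^q(1+q/D)^D\le N$. Multiply out each summand
  one factor at a time, using $z_i^2=1$. In time $\tilde O(N^2)$ this gives
  coefficients $\gamma_J$ with $P=\sum_{|J|\le q}\gamma_J\prod_{i\in J}z_i$.
  The first sum in \eqref{eq:count} is then
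  \[
    \sum_{|J|\le q}\gamma_J
    \Bigl(\sum_m\prod_{i\in J}x_i(m)\Bigr)
    \Bigl(\sum_w\prod_{i\in J}y_i(w)\Bigr),
  \]
  which takes time $\tilde O(nN)$.

  Each $h_r$ takes at most $|S_r|+1\le k_r^2+1\le4^{k_r}$ values, so there
  are at most $4^K\le N$ possible profiles. Tabulate $F-P$ on all of them in
  time $\tilde O(N^2)$. The second sum then costs $\tilde O(1)$ per pair.

  After scaling by $\prod_r(6k_r)!$, which clears the denominators in
  \eqref{eq:lagrange}, all numbers are integers of $O(q\log D+\log n)$ bits.
\end{proof}

\subsection{Boolean Attributes and Weights}

It remains to choose the parameters.

\begin{algorithm}[H]
  $q\gets\log n/(32\log c)$ and $t\gets\lfloor q^2/(2400^2d)\rfloor$\;
  \lIf{$t=0$}{check all pairs and return the count}
  Run the rounds of Section \ref{sec:split}, giving up as soon as $6K>q$\;
  Run the trials of Section \ref{sec:list}, giving up as soon as more than
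  $10L$ pairs are listed\;
  $\mathcal L\gets$ the listed pairs, with repetitions removed\;
  \Return the value of \eqref{eq:count}, computed by Lemma \ref{lem:sum}\;
  \caption{Count Blocking Pairs}
  \label{alg:count}
\end{algorithm}

\begin{theorem}\label{thm:verify}
  Given a matching in the boolean $d$-attribute model with $d=c\log n$,
  Algorithm \ref{alg:count} runs in time $\tilde O(n^{2-1/O(c\log^2c)})$ and
  returns the number of blocking pairs with probability at least $2/3$. In
  particular, it decides stability with error probability at most $1/3$.
\end{theorem}
\begin{proof}
  We have $t=\lfloor\log n/(Cc\log^2c)\rfloor$ with $C=(32\cdot2400)^2$, so
  it suffices to bound the time by $\tilde O(n^2/2^t)$. The case $t=0$ is
  immediate. Assume $t\ge1$, which forces $n\ge10$.

  Imagine that the rounds and trials are run to the end, without giving up.
  Lemma \ref{lem:size} gives $\Ex[6K]\le240\sqrt{td}\le q/10$. By Markov's
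  inequality and Lemma \ref{lem:list}, each of the following events has
  probability at most $1/10$: that $6K>q$, that more than $10L$ pairs are
  listed, and that an outlier is missed. If none occurs, the algorithm does
  not give up and \eqref{eq:count} is the correct count.

  For the time, note that $q\le D$ and $eD/q=384e\,c\log c\le2^{11}c^2\le
  c^{13}$. Hence $N\le n^{13/32}\le\sqrt n$. There are at most
  $K2^K\lceil3\ln n\rceil=\tilde O(N)$ trials, so listing takes time
  $\tilde O(nN+L)$. With Lemma \ref{lem:sum}, the total is
  $\tilde O(n^{3/2}+n^2/2^t)$. This is $\tilde O(n^2/2^t)$ because
  $2^t\le\sqrt n$.
\end{proof}

The proof uses no property of the condition that both sums are positive. It
applies unchanged to other conventions for ties, such as letting weak
preference suffice for blocking.

\section{Conditional Hardness}
\label{sec:hard}

\subsection{Background}

\begin{definition}[\cite{IP,IPZ}]
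  $\SETH$ is the statement that there is no $\varepsilon>0$ such that, for
  every $k$, $k$-SAT on $\nu$ variables can be solved in time
  $O(2^{(1-\varepsilon)\nu})$.
\end{definition}

\begin{definition}
  The \emph{orthogonal vectors} problem asks, given lists $U$ and $V$ of $n$
  vectors each from $\{0,1\}^d$, whether $\langle u,v\rangle=0$ for some
  $u\in U$ and $v\in V$.
\end{definition}

The connection between the two is due to Williams, and we recall his
argument.

\begin{lemma}[\cite{Wil05}]\label{lem:ov}
  Under $\SETH$, for every $\varepsilon>0$ there is a $c$ such that
  orthogonal vectors with $d=c\log n$ has no $O(n^{2-\varepsilon})$ time
  algorithm.
\end{lemma}
\begin{proof}
  We may assume $\varepsilon<1$. The Sparsification Lemma \cite{IPZ} states
  that, for all $k$ and $\eta>0$, a $k$-CNF on $\nu$ variables can be written
  in time $2^{\eta\nu}\nu^{O(1)}$ as a disjunction of at most $2^{\eta\nu}$
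  $k$-CNFs with $O_{k,\eta}(\nu)$ clauses each. For each of these formulas,
  split the variables into two halves. Map each of the $n=2^{\nu/2}$
  assignments to a half to the indicator vector of the clauses it does not
  satisfy. Satisfying assignments correspond to orthogonal pairs, and
  $d=O_{k,\eta}(\log n)$. With $\eta=\varepsilon/4$, an
  $O(n^{2-\varepsilon})$ time algorithm for every $c$ would solve $k$-SAT in
  time $2^{(1-\varepsilon/4)\nu}\nu^{O(1)}$ for every $k$.
\end{proof}

\subsection{Finding, Verifying, and Checking a Stable Pair}
\label{sec:market}

Suppose each participant $p$ has a boolean vector $g(p)$. Take $g(p)$ as the
weights of $p$ and its complement as the attributes of $p$. Then
$\val_p(p')=\|g(p)\|_1-\langle g(p),g(p')\rangle$. So both sides prefer
partners with a smaller value of
\[
  \cost(m,w)=\langle g(m),g(w)\rangle.
\]

Given $U$ and $V$, create a \emph{real} man $m_u$ for each $u\in U$ and a
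real woman $w_v$ for each $v\in V$. Add $n-1$ \emph{dummies} to each side, a
special man $m^*$ and a special woman $w^*$. These roles come from
\cite{KMPS}. We choose the costs as follows.
\[
  \begin{array}{c|ccc}
     & w_v & \text{dummy} & w^*\\ \hline
    m_u & 3\langle u,v\rangle & 1 & 2\\
    \text{dummy} & 1 & 4 & 4\\
    m^* & 2 & 4 & 3
  \end{array}
\]
To realize the table, begin $g(m_u)$ with $u\circ u\circ u$, begin $g(w_v)$
with $v\circ v\circ v$, and begin all other vectors with $0^{3d}$. For each
of the eight constant entries, append that many coordinates, equal to $1$
exactly for the men of its row and the women of its column. The dimension is
$3d+21$.

Call a pair \emph{mixed} if exactly one of its members is real. Each side has
$n$ real and $n$ non-real participants, so we can fix a perfect matching
$\mu_0$ that consists of mixed pairs.

\begin{lemma}\label{lem:market}
  If $U$ and $V$ have no orthogonal pair, then no pair has cost $0$, the
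  matching $\mu_0$ is stable, and no stable matching contains $(m^*,w^*)$.
  Otherwise every stable matching contains both a pair of cost $0$ and the
  pair $(m^*,w^*)$, and so $\mu_0$ is not stable.
\end{lemma}
\begin{proof}
  Suppose there is no orthogonal pair. Then mixed pairs cost $1$ or $2$ and
  all other pairs cost at least $3$, so only a mixed pair could block
  $\mu_0$. But its non-real member already has a real partner and is
  indifferent among real partners. Thus $\mu_0$ is stable. A matching that
  contains $(m^*,w^*)$ leaves only $n-1$ non-real women for the $n$ real men.
  Some real man then has a real partner, and he and $w^*$ block.

  Now suppose $\langle u,v\rangle=0$, and let $\mu$ be stable. It contains a
  pair of cost $0$, since otherwise $m_u$ and $w_v$ block. Both members of
  that pair are real, so some non-real woman has a non-real partner. If $w^*$
  had a real partner, that woman would be a dummy, and she and the partner of
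  $w^*$ would block. So $w^*$ has a non-real partner, and by symmetry so does
  $m^*$. If they were not matched to each other, both would have cost $4$ and
  they would block.
\end{proof}

\begin{theorem}\label{thm:hard}
  Under $\SETH$, for every $\varepsilon>0$ there is a $c$ such that none of
  the following can be done in time $O(n^{2-\varepsilon})$ in the boolean
  $d$-attribute model with $d=c\log n$: finding a stable matching, verifying
  a stable matching, deciding whether a given pair is in some stable
  matching, and deciding whether it is in all stable matchings.
\end{theorem}
\begin{proof}
  The market above has $2n$ participants on each side and $3d+21$ attributes,
  and is built in time $O(dn)$. By Lemma \ref{lem:market}, we can solve
  orthogonal vectors by scanning any stable matching for a pair of cost $0$,
  by verifying $\mu_0$, or by asking either question about $(m^*,w^*)$. Now
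  apply Lemma \ref{lem:ov}.
\end{proof}

\section{Other Succinct Preference Models}
\label{sec:other}

In the \emph{boolean geometric model}, each participant has a location and an
ideal in $\{0,1\}^d$, and prefers partners located closer to that ideal.
Euclidean and Hamming distance give the same order. The preferences are
\emph{narcissistic} if every participant's ideal equals their location.

\begin{corollary}[Geometric version of Theorems \ref{thm:verify} and \ref{thm:hard}]
  Both bounds hold in the boolean geometric model. The lower bounds hold even
  for narcissistic preferences.
\end{corollary}
\begin{proof}
  For the algorithm, turn an ideal $a$ into the weights $a\circ\bar a$ and a
  location $b$ into the attributes $b\circ\bar b$, where the bar denotes the
  complement. Their inner product is $d$ minus the Hamming distance of $a$
  and $b$, so Theorem \ref{thm:verify} applies with $2d$ attributes.

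  For hardness, take the market of Section \ref{sec:market} and let
  $d'=3d+21$. Put the location and ideal of $m$ at $\varphi(g(m))$ and those
  of $w$ at $-\psi(g(w))$, reading $-1$ as $0$. By \eqref{eq:encode}, their
  Hamming distance is $d'+2\cost(m,w)$, so the preferences are unchanged.
\end{proof}

\section{Conclusion and Open Problems}

Subquadratic verification with logarithmically many boolean attributes does
not depend on fast matrix multiplication. It is enough to have a low-degree
polynomial whose errors can be listed. We have made no attempt to optimize
the constants.

For Hamming nearest neighbors, matrix multiplication gives the better
exponent $2-1/O(\sqrt c\log^{3/2}c)$ \cite{ACW}. We do not know whether
verification can be done this fast, or whether the present method can reach
that exponent. Our algorithm also leaves open whether a stable matching can
be \emph{found} in strongly subquadratic time for every constant $c$.

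\end{document}
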